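\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Cyc}{Cyc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cantor}{\mathcal{C}}

\title{Homotopy of loops in dimensions three and four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E15, 54H05, 20F34}
\keywords{analytic equivalence relations, fundamental group, Peano continuum}

\begin{document}

\begin{abstract}
We show that the homotopy relation on loops of any path-connected Polish space is realized by a compact subset of $\R^4$. The dimension is optimal, because a Polish subspace of $\R^3$ has either countably many or perfectly many homotopy classes of loops. We also determine when the free group over an analytic equivalence relation is realized by a locally connected space. This answers all parts of a question of Wu.
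\end{abstract}

\maketitle

\section{Introduction}

The fundamental group $\pi(L)$ of a path-connected Polish space $L$ is the quotient of its loop space by an analytic equivalence relation $\sim_L$. One can therefore ask which equivalence relations occur in this way, and how the answer depends on the geometry of $L$. Wu \cite{wu} associates to each analytic equivalence relation $E$ a relation $F(E)$, whose quotient is the free group on the $E$-classes. The main theorem of that paper, \cite[Theorem 4.5]{wu}, provides a compact $L\subseteq\R^5$ such that $\sim_L$ is Borel bireducible with $F(E)$. Wu asks whether $L$ can be found in $\R^4$ or in $\R^3$, and whether it can be locally connected \cite[Question 4.6]{wu}. We prove the following, where \emph{realized} means realized up to Borel bireducibility.

\begin{theorem*}
(A) Every $F(E)$, and the homotopy relation of every path-connected Polish space, is realized by a compact path-connected subset of $\R^4$.

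(B) If $L\subseteq\R^3$ is path-connected and $G_\delta$, then either $\pi(L)$ is countable or there is a perfect set of pairwise non-homotopic loops. Consequently some $F(E)$ is not realized in $\R^3$.

(C) $F(E)$ is realized by a Peano continuum if and only if $E$ has countably many or perfectly many classes. The continuum can then be taken in $\R^4$.
\end{theorem*}

Part (A) comes from an exact description of the fundamental groups of Polish spaces (Theorem \ref{realization}). It extends the theorem of Virk \cite{virk}, reproved by Prze\'zdziecki \cite{prz}, that every countable group is the fundamental group of a compact subset of $\R^4$. Coding analytic conditions by zigzag curves is an idea of Becker \cite{becker}, who realized every analytic equivalence relation by the path-components of a compact subset of $\R^3$. Wu also traces the passage from path-components to free generators to \cite[Corollary 4.2]{becker}. For $F(E)$ alone, four is the dimension suggested by suspending Becker's set; the point of (A) is that it covers all homotopy relations.

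Part (B) takes the most work. Shelah \cite{shelah} proved this dichotomy for Peano continua, and we show that in $\R^3$ neither compactness nor local connectedness is needed. Our starting point is a variant of Young's generalization \cite{young} of Moore's triod theorem. An analogue one dimension lower is the theorem of Becker and Pol \cite{beckerpol} that path-components of planar Polish spaces are Borel. The proof of (C) uses a free product decomposition of the kind known for tree-graded spaces; see \cite[Proposition 2.22]{drutusapir} and \cite{brazaskent}.

Named theorems of descriptive set theory are used as stated in \cite{kechris}. Section 2 collects definitions and recalls the proof of Shelah's dichotomy. Section 3 proves the dichotomy in $\R^3$, and Section 4 proves (A) and (C). Section 5 applies the results to specific relations.

\section{Homotopy of loops}

Let $L$ be a path-connected Polish space with basepoint $x_0$. We write $\Omega L$ for the Polish space of loops at $x_0$, and $\sim_L$ for based homotopy. The image of a path $\gamma$ is $|\gamma|$. By the Hahn--Mazurkiewicz theorem, the images of paths are exactly the Peano continua. The middle-third Cantor set is $\Cantor$, and $\mathcal K(L)$ is the space of compact subsets of $L$. We shall use the fact that a Borel set with compact sections defines a Borel map into the space of compact sets \cite[28.8]{kechris}.

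An equivalence relation has \emph{perfectly many classes} if there is a Cantor set of pairwise inequivalent points, and is \emph{thin} otherwise. Both properties are invariant under Borel bireducibility. By the theorems of Mycielski and Kuratowski--Ulam, a thin analytic equivalence relation on a Cantor set has a nonmeager class.

For an analytic equivalence relation $E$ on $\Cantor$, two reduced group words over $\Cantor$ are $F(E)$-equivalent if they have the same image in the free group on $\Cantor/E$.

\begin{lemma}\label{thin}
If $E$ is thin then so is $F(E)$.
\end{lemma}
\begin{proof}
Given a Cantor set of words, shrink it so that all words have the same length and signs. The pullback of $E$ under the first letter is thin, so it has a nonmeager class, which contains a Cantor set. Repeating this for each letter gives a Cantor set of equivalent words.
\end{proof}

\begin{definition}
An \emph{analytic quotient group} is a group $Y/E$, where $E$ is an analytic equivalence relation on a standard Borel space $Y$, whose multiplication and inversion lift to Borel maps. Two such groups are \emph{Borel isomorphic} if some isomorphism between them lifts to Borel maps in both directions.
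\end{definition}

Examples are $\pi(L)$ and the quotient by $F(E)$. The lifts of a Borel isomorphism witness Borel bireducibility.

Fix a complete compatible metric on $L$. Let $\rho(x,y)$ be the infimum of the diameters of paths from $x$ to $y$ (the Mazurkiewicz metric), and put $X=(L,\rho)$. The path-components of open subsets of $L$ form a base of $X$, so $X$ is locally path-connected, though possibly nonseparable. It is complete, as one sees by concatenating short paths along a fast Cauchy sequence.

Paths and homotopies in $L$ are continuous into $X$. Hence $X$ and $L$ have the same fundamental group and the same Peano continua. On a compact subset of $X$ the two topologies agree. In any path-connected, locally path-connected metric space, every compact set lies in a Peano continuum: map $\Cantor$ onto it and fill the gaps with short paths.

The next lemma is Pawlikowski's argument \cite{pawlikowski} for Shelah's theorem.

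\begin{lemma}\label{shelah}
If $\sim_L$ is thin, then $X$ is semi-locally simply connected, and the loops in any separable subspace of $X$ represent only countably many elements of $\pi(L)$. In particular $\pi(L)$ is countable if $L$ is also locally path-connected.
\end{lemma}
\begin{proof}
Suppose there are essential loops $\lambda_n$ at one point with diameters tending to $0$. Send $a\in 2^\omega$ to the infinite concatenation whose $n$-th term is $\lambda_n$ if $a(n)=1$ and is constant otherwise. Points differing in exactly one coordinate give non-homotopic loops. So the pullback of homotopy has no nonmeager class, contradicting thinness.

It follows that homotopy classes are open for the uniform $\rho$-distance. The loops in a separable subspace of $X$ form a separable space for that distance.
\end{proof}

\section{Obstruction}

\begin{theorem}\label{dichotomy}
If $L\subseteq\R^3$ is a path-connected $G_\delta$ set and $\sim_L$ is thin, then $\pi(L)$ is countable.
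\end{theorem}

Fix such an $L$ for this section. Topological notions refer to $X$ unless stated otherwise, except that \emph{balls} are open Euclidean balls. We first show that surfaces in $X$ can branch only along a separable set $Z$. This makes homology relative to $Z$ a Borel relation, so Silver's theorem lets us kill it by enlarging $Z$. We then use the absence of branching again to pass from homology to homotopy.

\subsection*{Branch points}

For a locally compact metrizable $Y$, let $H_k(Y)$ be Borel--Moore homology with coefficients in $\mathbb F_2$. This is the dual of compactly supported \v Cech cohomology $H^k_c(Y;\mathbb F_2)$. We use the following standard facts; see \cite[Chapters II and V]{bredon}.
\begin{enumerate}
\item[(H1)] For closed $Y'\subseteq Y$ there is an exact sequence
\[\cdots\to H_k(Y')\to H_k(Y)\to H_k(Y\setminus Y')\xrightarrow{\partial}H_{k-1}(Y')\to\cdots,\]
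natural under closed inclusions and under restriction to open sets. It is dual to the corresponding sequence for $H_c^*$.
\item[(H2)] $H^*_c$ takes directed unions of open sets to direct limits.
\item[(H3)] For a compact pair $(P,A)$, $H_k(P\setminus A)$ is the \v Cech (equivalently, Vietoris) group $\check H_k(P,A)$.
\item[(H4)] If $\dim Y\le2$, then $H_3(Y)=0$ and $U\mapsto H_2(U)$ is a sheaf on $Y$. So each $c\in H_2(Y)$ has a support, closed in $Y$, and comes from a unique class on that support.
\end{enumerate}

A \emph{piece} is a relatively open subset of a compact subset of $X$ which misses the Euclidean interior of $L$. A piece $Y$ has empty interior in $\R^3$, so $\dim Y\le2$. Suppose $B$ is a ball and $Y\cap B$ is closed in $B$. Then (H1) identifies $H_2(Y\cap B)$ with $H_3(B\setminus Y)/H_3(B)$, the group of locally constant colorings $B\setminus Y\to\mathbb F_2$ modulo constants. A point belongs to the support of a class exactly when both colors accumulate at it.

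Call $x$ a \emph{branch point} if there is a piece $S\ni x$ such that either
\begin{enumerate}
\item[(a)] $S$ is the support of a class in $H_2(S)$, but is not a neighborhood of $x$ in $X$; or
\item[(b)] for some $c,c'\in H_2(S)$, the supports of $c$, $c'$ and $c+c'$ all contain $x$.
\end{enumerate}

\begin{lemma}\label{branch}
The branch points form a separable subspace of $X$.
\end{lemma}
\begin{proof}
Let $S$ witness that $x$ is a branch point, and let $B_1\ni x$ be any rational ball. Choose rational balls $B_1\supseteq B_2\supseteq B_3\ni x$ such that $S\cap B_2$ is closed in $B_2$ and
\[S\cap B_{i+1}\subseteq C_i\qquad(i=1,2),\]
where $C_i$ is the path-component of $x$ in $L\cap B_i$. This is possible because the two topologies agree on $S$.

In case (a) we have $C_2\not\subseteq S$. Choose a rational ball $V\subseteq B_2\setminus S$ meeting $C_2$, and a rational point $q\in B_3\setminus S$ whose color differs from that of $V$. In case (b) the pair of colorings takes at least three values on $B_3\setminus S$. Choose rational points $q_0,q_1,q_2\in B_3$ in distinct components of $B_2\setminus S$.

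We claim that the rational data determine $C_1$. This suffices, since the sets $C_1$ then give a countable base for the subspace of branch points.

Suppose $x',S',C_1',C_2'$ yield the same data and $C_1\ne C_1'$. Then $C_1\cap C_1'=\emptyset$. So $C_2$ is a connected subset of $B_2\setminus S'$, and $C_2'$ is a connected subset of $B_2\setminus S$. There is a point $q\in B_3\setminus(S\cup S')$ which is separated in $B_2$ from $C_2$ by $S'$, and from $C_2'$ by $S$. In case (a) the chosen $q$ works, because $C_2$ and $C_2'$ meet $V$. In case (b) each of the two requirements excludes at most one $q_i$.

Follow the segment from $q$ to $x$ up to its first point $y$ in $S\cup S'$. If $y\in S$, then $y\in C_2$ and $[q,y]$ misses $S'$, a contradiction. The case $y\in S'$ is symmetric.
\end{proof}

A \emph{core} is a closed, separable, path-connected and locally path-connected $Z\subseteq X$ containing $x_0$, the Euclidean interior of $L$, and all branch points. Every separable subset of $X$ lies in a core. Indeed, add the required points and take a countable dense subset. Join each pair $x,y$ in it by a path of diameter at most $2\rho(x,y)$, and add countable dense subsets of these paths. Repeat this $\omega$ times and take the closure. By infinite concatenation, any $x,y$ in the resulting set are joined in it by a path of diameter at most $3\rho(x,y)$.

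A core $Z$ is Polish, so it is Borel in $L$ by the Lusin--Souslin theorem. For classes $c,c'$ of degree $2$ on a piece disjoint from $Z$, we have
\begin{equation}\label{unbranched}
\supp c\text{ is open in }X,\qquad \supp(c+c')=\supp c\mathbin{\triangle}\supp c'.
\end{equation}
In particular, if $P$ is compact, $D\supseteq Z$ is closed and $c\in H_2(P\setminus D)$, then $\supp c$ is a union of components of $X\setminus D$.

We need two elementary facts. A \emph{graph over} a closed set $D$ is the union of $D$, finitely many vertices outside $D$, and finitely many open arcs called edges. These are pairwise disjoint, and the closure of each edge is an arc whose ends are vertices or points of $D$.

\begin{lemma}\label{elementary}
(i) Suppose $D\subseteq P\subseteq X$, where $D$ is a Peano continuum, $P$ is compact and $P\setminus D$ is open in $X$. Then $P$ is a Peano continuum.

(ii) In a locally path-connected metric space, let $\Gamma$ be a graph over a closed, locally path-connected set $D$. Any two points of a connected open set $U$ are joined by a path $\alpha$ in $U$ such that $\Gamma\cup|\alpha|$ is a graph over $D$.
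\end{lemma}
\begin{proof}
(i) A path starting in $P$ stays in $P$ until it first meets $D$. So $P$ is path-connected, and points of $P$ near a point $x\in D$ are joined to $x$ by short paths in $P$. At points outside $D$ there is nothing to prove.

(ii) The components of $\Gamma\cap U$ are path-connected and relatively clopen, so an arc in $U$ joining the two points meets only finitely many of them. Follow the arc. Whenever it hits such a component, travel inside that component to the last point of the arc lying in it.
\end{proof}

Given a core $Z$, call a loop $\gamma$ \emph{tame} if $\gamma^{-1}(Z)$ has finitely many components. Every loop is homotopic to a tame loop lying in a connected graph over $Z$. To see this, use Lemma \ref{shelah} to cut it into paths lying in connected open sets whose loops are null-homotopic in $X$. Replace each by a path given by (ii), and then by an arc or a constant path inside that one.

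\subsection*{Homology relative to a core}

Fix a core $Z$. A loop $\gamma$ \emph{bounds in} a compact $P\subseteq X$ if $|\gamma|\subseteq P$ and the class of $\gamma$ in $H_1(P\setminus Z)=\check H_1(P,P\cap Z)$ is zero. It \emph{bounds} if it bounds in some such $P$.

\begin{proposition}\label{borel}
The set of tame loops and the set of tame loops that bound are Borel in $\Omega L$.
\end{proposition}
\begin{proof}
The set $\{(\beta,t):\beta(t)\in Z\}$ is Borel with compact sections. So $\beta\mapsto\beta^{-1}(Z)$ is a Borel map on paths, and tameness is Borel.

Let $\gamma$ be tame. Let $W_1,\dots,W_k$ be the components of $X\setminus Z$ that meet $|\gamma|$. If $\gamma$ bounds in $P$, then (H1) gives $c\in H_2(P\setminus(Z\cup|\gamma|))$ such that $\partial c$ is the class of $\gamma$ in $H_1(|\gamma|\setminus Z)$. Since $\bigcup W_i$ is clopen in $X\setminus Z$, we may discard the part of $c$ outside it. Call the support $S$ of the resulting class a \emph{filling} of $\gamma$. Then $\gamma$ bounds in $|\gamma|\cup\overline S\subseteq P$.

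Suppose $S'$ is another filling, obtained from $P'$ and $c'$. Then $\partial(c+c')=0$, so $c+c'$ extends to a class on $(P\cup P')\setminus Z$. By \eqref{unbranched}, $S\mathbin\triangle S'$ is a union of sets $W_i\setminus|\gamma|$. Hence $\gamma$ has only finitely many fillings. It follows that if $\gamma$ bounds, then it bounds in a minimal compact set, there are only finitely many such sets, and each has the form $|\gamma|\cup\overline S$.

Let $M\subseteq\Omega L\times\mathcal K(L)^2$ consist of the triples $(\gamma,P,P\cap Z)$ with $\gamma$ tame and $P$ minimal in this sense. By the Lusin--Novikov theorem it suffices to show that $M$ is Borel.

By continuity of \v Cech homology, $\gamma$ vanishes in $\check H_1(P,A)$ exactly when, for every $n$, it is null-homologous in the open Euclidean $1/n$-neighborhood of $P$ relative to that of $A$. For each $n$ this is an open condition. So the following conditions define a Borel set $M_0$ of triples $(\gamma,P,A)$:
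\begin{itemize}
\item $\gamma$ is tame, $x_0\in A$ and $|\gamma|\cup A\subseteq P$;
\item $\gamma$ vanishes in $\check H_1(P,A)$;
\item $\gamma$ does not vanish in $\check H_1(P\setminus B,A\setminus B)$ for any rational ball $B$ that meets $P$ and misses $|\gamma|$.
\end{itemize}
A triple in $M_0$ belongs to $M$ if and only if $P$ is compact in $X$ and $A=P\cap Z$. Equivalently, some path $\beta$ satisfies $P\subseteq|\beta|$ and $A=P\cap\beta(\beta^{-1}(Z))$. Thus $M$ is analytic.

We claim that a triple in $M_0$ belongs to $M$ if and only if
\begin{enumerate}
\item[(i)] $A$ is a compact subset of the Polish space $(Z,\rho)$;
\item[(ii)] $P\cap Z\subseteq A$;
\item[(iii)] $P\cup|\beta|$ is a Peano continuum for every path $\beta$ in $L$ with $|\gamma|\cup A\subseteq|\beta|$.
\end{enumerate}
If (i) holds then a path as in (iii) exists, so the three conditions imply that $P$ is compact in $X$ and $A=P\cap Z$. Conversely, for a triple in $M$ and $\beta$ as in (iii), we have $P\setminus|\beta|=S\setminus|\beta|$ for a filling $S$. This set is open by \eqref{unbranched}, so Lemma \ref{elementary}(i) gives (iii).

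Condition (i) is Borel by the Lusin--Souslin theorem applied to $\mathcal K(Z)\to\mathcal K(L)$. The Peano continua form a Borel set, being the continua that are finite unions of continua of diameter at most $1/n$ for every $n$. So (ii) and (iii) are coanalytic, and $M$ is Borel by Souslin's theorem.
\end{proof}

\begin{corollary}\label{allbound}
There is a core relative to which every loop bounds.
\end{corollary}
\begin{proof}
Declare tame loops $\gamma,\gamma'$ equivalent if $\gamma\cdot\gamma'$ bounds. This is a Borel equivalence relation, and homotopic loops are equivalent, so it is thin. By Silver's theorem \cite{silver}, a thin Borel equivalence relation has countably many classes. Any core containing $Z$ and one loop from each class is as required.
\end{proof}

\subsection*{From homology to homotopy}

From now on $Z$ is a core as in Corollary \ref{allbound}. Let $\Gamma$ be a connected graph over $Z$. Its \emph{cycle space} $\Cyc(\Gamma)=H_1(\Gamma\setminus Z)$ consists of the sets of edges having even degree at every vertex outside $Z$.

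A \emph{face} of $\Gamma$ is a component $F$ of $X\setminus\Gamma$ such that $\overline F$ is compact and $H_2(F)\ne0$. By \eqref{unbranched}, $H_2(F)$ has a single nonzero element $[F]$, and its support is $F$. We write $\partial F\in\Cyc(\Gamma)$ for $\partial[F]$. By naturality, every edge of $\partial F$ is contained in $\overline F$.

\begin{lemma}\label{faces}
(i) If $P\supseteq\Gamma\setminus Z$ is compact and $c\in H_2(P\setminus\Gamma)$, then $\supp c$ is a union of faces. Only finitely many of them have nonzero boundary, and $\partial c$ is the sum of these boundaries.

(ii) The boundaries of faces span $\Cyc(\Gamma)$.

(iii) Each edge belongs to $\partial F$ for at most two faces $F$.
\end{lemma}
\begin{proof}
(i) The first statement follows from \eqref{unbranched}. The rest holds because $\partial$ is dual to a map from the finite-dimensional space $H^1_c(\Gamma\setminus Z)$ into $H_c^2(\supp c)=\bigoplus_F H^2_c(F)$.

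(ii) Every cycle is the class of a loop in $\Gamma$. This loop bounds, so (H1) and (i) apply.

(iii) Suppose an edge $e$ belongs to $\partial F$ and $\partial F'$, where $F\ne F'$. By (H1), $[F]+[F']$ extends to the piece $F\cup F'\cup e$. The extension has full support, so this piece is open in $X$ by \eqref{unbranched}. No third face can then have $e$ in its closure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dichotomy}]
By Lemma \ref{shelah} it suffices to show that every loop $\gamma$ is homotopic to a loop in $Z$. We may assume that $\gamma$ lies in a connected graph $\Gamma_0$ over $Z$. Choose faces $F_1,\dots,F_m$ of $\Gamma_0$ whose boundaries form a basis of $\Cyc(\Gamma_0)$. Choose a Peano continuum $A\subseteq Z$ containing all points of $Z$ in the closure of $(\Gamma_0\setminus Z)\cup\bigcup F_i$, and put
\[P=A\cup(\Gamma_0\setminus Z)\cup F_1\cup\dots\cup F_m .\]
Then $P\cap Z=A$, and $P$ is a Peano continuum by Lemma \ref{elementary}(i). Since the $\partial F_i$ are independent, (H1) gives
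\begin{equation}\label{noclosed}
H_2(P\setminus A)=0.
\end{equation}

We now consider connected graphs $\Gamma$ over $Z$ with $\Gamma_0\subseteq\Gamma\subseteq Z\cup P$. We enlarge them by applying Lemma \ref{elementary}(ii) inside $P$, with $D=A$. Every component of $P\setminus\Gamma$ is a face of $\Gamma$ lying in some $F_i$; call these faces \emph{inner}. Any other face of $\Gamma$ is a face of $\Gamma_0$, so its boundary is a combination of the $\partial F_i$. Each $\partial F_i$ is a sum of boundaries of inner faces, by Lemma \ref{faces}(i). Hence the boundaries of inner faces span $\Cyc(\Gamma)$. Together with \eqref{noclosed}, this shows that
\begin{equation}\label{iso}
\partial:H_2(P\setminus\Gamma)\to\Cyc(\Gamma)\text{ is an isomorphism.}
\end{equation}

\begin{claim}\label{local}
Let $T$ be either $A$ or a singleton in $P\setminus A$, and let $U\supseteq T$ be open in $P$. There is a closed neighborhood $V\subseteq U$ of $T$ in $P$ such that every class in $H_2(P\setminus(A\cup V))$ is supported in $U$.
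\end{claim}
\begin{proof}
Choose $U'\supseteq T$ open in $P$ such that $\overline{U'}\subseteq U$ and $K=\overline{U'}\setminus U'$ misses $A$. Choose closed neighborhoods $V_n\subseteq U'$ decreasing to $T$. Suppose that for each $n$ some $c_n\in H_2(P\setminus(A\cup V_n))$ is not supported in $U$. Then $\supp c_n$ meets $K$. Otherwise the part of $c_n$ outside $U'$ would give a nonzero element of $H_2(P\setminus A)$.

Passing to a subsequence, take $y_n\in K\cap\supp c_n$ converging to $y\in K$. Let $O$ be a connected open neighborhood of $y$ in $X$ missing $Z\cup V_0$. By \eqref{unbranched}, $O\subseteq\supp c_n$ for large $n$, and $H_2(O)=\mathbb F_2$. So $H^2_c(O)=\mathbb F_2$. On the other hand $H^2_c(P\setminus(A\cup T))=0$ by \eqref{noclosed} and (H1). By (H2), the map $H^2_c(O)\to H^2_c(P\setminus(A\cup V_n))$ is zero for large $n$. Dually $c_n$ restricts to zero on $O$, a contradiction.
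\end{proof}

\begin{claim}\label{small}
Let $\mathcal U$ be an open cover of $P$, one of whose members contains $A$. Then $\Gamma$ can be chosen so that every inner face lies in a member of $\mathcal U$.
\end{claim}
\begin{proof}
For each $T$ as in Claim \ref{local}, choose $U\in\mathcal U$ containing $T$ and a corresponding $V$. The interiors of these sets $V$ cover $P$. Let $\varepsilon$ be a Lebesgue number for this cover.

We first arrange that each $\partial F_i$ is a sum of classes of free loops in $\Gamma\cap P$ of diameter less than $\varepsilon$. Represent $\partial F_i$ by a loop $\beta$ in $\Gamma_0\cap P$. It vanishes in the Vietoris group $\check H_1(P,A)$. So for any $\delta>0$, a sufficiently fine polygon inscribed in $\beta$ is the mod $2$ boundary of finitely many abstract triangles in $P$ of diameter less than $\delta$, up to sides with both ends in $A$. If $\delta$ is small, we can enlarge $\Gamma$ so that every side is realized by a path in $\Gamma\cap P$ of diameter less than $\varepsilon/3$, lying in $A$ if both ends do. Then $\partial F_i$ is the sum of the triangular loops and of the loops formed by each side of the polygon with the corresponding subpath of $\beta$. Add further paths to keep $\Gamma$ connected.

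Consider one of these small loops, and a set $V\subseteq U$ containing it. By \eqref{iso} its class is $\partial c$ for some $c\in H_2(P\setminus\Gamma)$. After restriction to the complement of $V$, the class $c$ has zero boundary, so it extends to $P\setminus(A\cup V)$. Therefore $\supp c\subseteq U$. By \eqref{iso} again, the restriction of $[F_i]$ to $P\setminus\Gamma$ is a sum of such classes $c$. Every face inside $F_i$ lies in the support of one of them.
\end{proof}

Since $X$ is locally path-connected and semi-locally simply connected, it has a covering space corresponding to the image of $\pi(Z)$ in $\pi(X)$. This covering has a based section $s$ over $Z$. It remains to extend $s$ over $\Gamma_0$, for then $\gamma$ lifts to a loop.

The section $s|_A$ extends over a connected open neighborhood $N$ of $A$ in $P$. Choose $N'\supseteq A$ open in $P$ with $\overline{N'}\subseteq N$. Apply Claim \ref{small} to the cover consisting of $N'$ and the open subsets of $P$ whose closures lie in evenly covered sets disjoint from $Z$. Only finitely many components of $\Gamma\cap N$ meet $\overline{N'}$. Enlarge $\Gamma$ by joining each of them to $A$ within $N$; this only makes faces smaller.

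Consider the subgraph formed by $Z$ and all closed edges contained in $N$, and let $\Gamma_1$ be its component containing $Z$. Then $s$ is defined on $\Gamma_1$, and $\Gamma_1$ contains every edge that lies in $\overline{N'}$.

As $\Gamma_1$ is connected, $\Cyc(\Gamma)$ maps onto the cycle space of the finite graph $\Gamma/\Gamma_1$. Choose inner faces $G_1,\dots,G_r$ whose boundaries map to a basis. None of them lies in $N'$, so each $\overline{G_i}$ lies in an evenly covered set disjoint from $Z$. For any nonempty subfamily the sum of the boundaries contains an edge outside $\Gamma_1$. By Lemma \ref{faces}(iii), this edge belongs to exactly one boundary in the subfamily. Working downwards from $r$, we can therefore number the faces so that $\partial G_i$ contains an edge $e_i$ outside $\Gamma_1$ which is in no $\partial G_j$ with $j<i$.

Every nonzero cycle of $\Gamma/\Gamma_1$ contains some $e_i$: take the largest index in its expansion. So deleting $e_1,\dots,e_r$ from $\Gamma/\Gamma_1$ leaves a forest, and $s$ extends over $\Gamma\setminus\bigcup e_i$. Now restore $e_1,\dots,e_r$ in this order. The edge $e_i$ lies on a simple closed curve made of edges of $\partial G_i$, and $s$ is already defined on the rest of that curve. The curve lies in an evenly covered set, so $s$ extends over $e_i$. Thus $s$ extends over $\Gamma\supseteq\Gamma_0$.
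\end{proof}

\section{Realization}

Every $\pi(L)$ is an analytic quotient group. We show that this is the only restriction, already for compact subsets of $\R^4$. The last assertion of the theorem will be needed for the locally connected case.

\begin{theorem}\label{realization}
Every analytic quotient group $G$ is Borel isomorphic to $\pi(L)$ for some compact path-connected $L\subseteq\R^4$. Moreover, $L$ can be chosen so that for each $\eta>0$ there is $\delta>0$ such that every free loop in $L$ of diameter less than $\delta$ has a null-homotopy in $L$ of diameter less than $\eta$.
\end{theorem}
\begin{proof}
Write $G=Y/E$. Replacing $Y$ by $Y\times\Cantor$ and using the Borel isomorphism theorem, we may assume $Y=\Cantor$. Write $[c]\in G$ for the class of $c$, and fix $o$ with $[o]=1$. The set
\[R=\{(a,b,c)\in\Cantor^3:[a][b][c]=1\}\]
is analytic. We will take three Cantor families of edges and attach a compact family of rippled sheets along triples of edges. A sheet imposes a relation only if its ripples die out, and this will happen exactly when it codes a witness to membership in $R$.

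\emph{The space.} The set $I\subseteq2^\omega$ of sequences with infinitely many ones is homeomorphic to the Baire space. So $R$ is the projection of a closed set $W_0\subseteq\Cantor^3\times I$. Let $W$ be the closure of $W_0$ in $\Cantor^3\times2^\omega$. For $w\in W$, let $c_1(w),c_2(w),c_3(w)$ be its first three coordinates. Let $a_n(w)=2^{-k}$, where $k$ is the number of ones among the first $n$ digits of its last coordinate. These functions are continuous, and $a_n(w)\to0$ if and only if $w\in W_0$. Identify $W$ with a compact totally disconnected subset of $[0,1]$.

Let $\phi_w:[0,1)\to[0,1]$ be the tent function of height $a_n(w)$ on each interval $[1-2^{-n},1-2^{-n-1}]$, $n\geq0$. Let $f_w(x)=c_j(w)\,|\sin\pi x|$ for $x\in[j-1,j]$, $j=1,2,3$. Using coordinates $(x,y,t,z)$ on $\R^4$, define
\[\sigma_w(x,t)=\bigl(x,\ (1-t)f_w(x)+\phi_w(t),\ t,\ tw\bigr),\qquad (x,t)\in[0,3]\times[0,1).\]
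This is an embedding; call its image the \emph{sheet} $S_w$. Distinct sheets meet only where $t=0$. Let $\Phi$ be the union of the facets $x=0$, $x=3$ and $t=1$ of the box $[0,3]\times[0,2]\times[0,1]^2$. It is contractible. Put
\[L=\Phi\cup\bigcup_{w\in W}S_w .\]
The map $(w,x,t)\mapsto\sigma_w(x,t)$ is continuous, and all limit points as $t\to1$ lie in $\Phi$. So $L$ is compact, and it is clearly path-connected.

Let $b_j=(j,0,0,0)$ for $0\le j\le3$, with $b_0$ as basepoint. For $c\in\Cantor$, let $e^j_c$ be the edge $x\mapsto(x,c|\sin\pi x|,0,0)$ from $b_{j-1}$ to $b_j$. All these edges lie in $L$, since $R$ projects onto each coordinate. The bottom side of $S_w$ is the path $\gamma_w=e^1_{c_1(w)}e^2_{c_2(w)}e^3_{c_3(w)}$.

\emph{Four charts.} Cover $L$ by the relatively open sets
\begin{gather*}
O_0=\{x<1\}\cup\{x<3,\ t>0\},\qquad O_3=\{x>2\}\cup\{x>0,\ t>0\},\\
O_j=\{|x-j|<1,\ t<1\}\quad(j=1,2).
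\end{gather*}
By \emph{sliding} $x$ or $t$ we mean changing that parameter linearly within each sheet. On the facet $t=1$ we slide $x$ with the other coordinates fixed.

Sliding $x$ to $0$ deforms $O_0$ onto the facet $x=0$. This is well defined, because at $t=0$ it depends only on $c_1(w)$. It is continuous at points of $\Phi$, because it changes $y$ by at most $\min(1-t,\pi x)$. It is continuous elsewhere because the parametrization of the sheets is proper. Thus $O_0$ is contractible, and so is $O_3$ by symmetry. For $j=1,2$, we contract $O_j$ by sliding $t$ to $0$ and then $x$ to $j$.

\emph{A surjection $\ell:G\to\pi(L)$.} Fix a path $\tau$ in $\Phi$ from $b_0$ to $b_3$. If $w\in W_0$, then $\sigma_w$ extends continuously to the closed rectangle and sends three sides into $\Phi$. So $\gamma_w\simeq\tau$.

Every loop is homotopic to a product of paths that go from some $b_i$ to a point $p\in O_i\cap O_j$ inside $O_i$, and then to $b_j$ inside $O_j$. As the charts are contractible, we may choose these two legs freely. If $p\in S_w$, choose them in $S_w$; the path is then homotopic to a part of $\gamma_w$ or of its reverse. If $p\in\Phi$, choose them in $\Phi$; the path is then trivial or homotopic to $\tau^{\pm1}$. Hence every loop is homotopic to a finite product of edges.

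Let $\ell_j(c)\in\pi(L)$ be obtained from $e^j_c$ by joining its ends to $b_0$ along $e^1_oe^2_oe^3_o$. These elements generate $\pi(L)$. They satisfy $\ell_j(o)=1$, and $\ell_1(a)\ell_2(b)\ell_3(c)=1$ for $(a,b,c)\in R$. Taking $[c]=[a]^{-1}$ gives $\ell_1(a)=\ell_3(c)^{-1}=\ell_2(a)$. So this element depends only on $[a]$; call it $\ell([a])$. The relations now say that $\ell$ is a homomorphism. It is onto, and it has the continuous lift $c\mapsto e^1_c(e^1_o)^{-1}$.

\emph{The inverse of $\ell$.} For $p\in L\setminus\Phi$, let $w$ be least with $p\in S_w$, and put
\[u_j(p)=[c_1(w)]\cdots[c_j(w)]\qquad(0\le j\le3),\]
so that $u_0(p)=1$. Put $u_j(p)=1$ for $p\in\Phi$. The maps $u_j:L\to G$ have Borel lifts.

We claim that $u_i^{-1}u_j$ is constant along every path in $O_i\cap O_j$. On $O_{j-1}\cap O_j$ it equals $[c_j(w)]$, and there $c_j(w)$ is a continuous function of $p$ with values in $\Cantor$. On $O_0\cap O_2$ and $O_1\cap O_3$ we have $0<t<1$, so $w=z/t$ is constant along paths. The same argument handles a path in $O_0\cap O_3=\{0<x<3,\ t>0\}$ that avoids $t=1$.

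If a path in $O_0\cap O_3$ does meet $t=1$, then each of its excursions into $t<1$ stays in one sheet $S_w$ and converges to a point with $t=1$. This forces $\phi_w(t)$ to converge as $t\to1$, so $w\in W_0$. Hence $u_3=1$ along the whole path, and the claim is proved.

For a path $\alpha$ in $O_i$ define
\[h(\alpha)=u_i(\alpha(0))\,u_i(\alpha(1))^{-1}.\]
By the claim this does not depend on the chart. Extend $h$ multiplicatively to all paths by subdivision. Subdividing a homotopy into small squares shows that $h$ is invariant under homotopy relative to endpoints. Cutting $e^1_c(e^1_o)^{-1}$ at the midpoints of its two edges gives $h(\ell([c]))=[c]$. So $\ell$ is an isomorphism with inverse $h$. To lift $h$ to a Borel map, divide a path into $n$ equal parts, with $n$ least such that each part lies in a chart, and multiply representatives.

\emph{Small loops.} By compactness it suffices to show that loops close to a point $p$ contract close to $p$. If $x(p)\in\{0,3\}$, slide the loop into the corresponding facet, which is convex. So assume $0<x(p)<3$. If $t(p)=0$, slide $t$ to $0$ and then $x$ to $x(p)$. The loop now lies in a totally disconnected set, so it is constant.

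If $t(p)>0$, slide $x$ to $x(p)$. If the loop avoids $t=1$, its image is then an arc or a point. Otherwise each excursion from that facet runs in an arc and returns to its starting point. Contract all excursions within their own images, and then contract the remaining loop linearly in the facet.
\end{proof}

We turn to local connectedness. We will add a null sequence of arcs to the space just built. This enlarges the fundamental group considerably, but when $E$ has perfectly many classes, $F(E)$ can absorb the enlargement.

\begin{theorem}\label{peano}
For an analytic equivalence relation $E$ on $\Cantor$, the following are equivalent.

(i) $F(E)$ is realized by a Peano continuum in $\R^4$.

(ii) $F(E)$ is realized by a path-connected, locally path-connected Polish space.

(iii) $E$ has countably many or perfectly many classes.
\end{theorem}
\begin{proof}
Clearly (i) implies (ii), and (ii) implies (iii) by Lemmas \ref{thin} and \ref{shelah}. If $E$ has countably many classes, then $F(E)$ has exactly $\aleph_0$ classes. They are analytic, hence Borel, so the circle realizes $F(E)$. Assume from now on that $E$ has perfectly many classes. Let $G$ be the free group on $\Cantor/E$, and take $L,O_i,u_i,h$ from the proof of Theorem \ref{realization}. Fix $\varepsilon>0$ such that every ball $B(p,\varepsilon)$ of $L$ lies in a chart.

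\emph{The space.} Map $\Cantor$ continuously onto $L$. Extend this map over the gaps of $\Cantor$ one at a time, with diameters tending to $0$. Use a constant path if the two end values agree, and otherwise a broken line with two segments. A generic choice of its corner makes the broken line an arc meeting the earlier ones at most in its endpoints. The image of the extended map is a Peano continuum $L'\subseteq\R^4$.

The set $L'\setminus L$ is a disjoint union of countably many open arcs, each open in $L'$. Let $q:L'\to\mathbb E$ be the map to the Hawaiian earring that collapses $L$ to the basepoint and sends these arcs homeomorphically onto distinct punctured circles. The group $\Pi=\pi(\mathbb E)$ embeds as a Borel subset of an inverse limit of finitely generated free groups, and the quotient map $\Omega\mathbb E\to\Pi$ is Borel; see \cite{morgan} and \cite[Section 2]{wu}.

\emph{A tree of copies of $L$.} Let $\mathbb T\to\mathbb E$ be the generalized universal cover of Fischer and Zastrow \cite{fz}. Its points are the homotopy classes of paths from the basepoint. It is homeomorphic to an $\R$-tree, and paths and homotopies lift uniquely once an initial point is chosen. The fiber over the basepoint is $\Pi$. Call the other points of $\mathbb T$ \emph{edge points}. By uniqueness of lifts they are dense in every arc.

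Let $\widetilde L$ be the path-component of $(b_0,1)$ in the pullback $L'\times_{\mathbb E}\mathbb T$. Paths and homotopies in $L'$ lift to $\widetilde L$. Over an edge point the pullback has a single point, and over $v\in\Pi$ it has a copy $L_v$ of $L$. We only consider those $v$ with $L_v\subseteq\widetilde L$. Every simple closed curve in $\widetilde L$ lies in one $L_v$, since otherwise the point over some edge point would disconnect it.

Consider two paths in $\widetilde L$ that start over the same component of $\mathbb T\setminus\{v\}$ and stop on first reaching $L_v$. Their projections both contain an arc ending at $v$. So both paths pass through the points over a sequence of edge points tending to $v$, and hence they have the same endpoint. Define $r_v:\widetilde L\to L_v\cong L$ to be the identity on $L_v$, and to take this common value over each component of $\mathbb T\setminus\{v\}$.

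If $H$ is a path or a homotopy in $\widetilde L$, then $r_vH$ is continuous. Indeed, it is locally constant off $H^{-1}(L_v)$, and if $H(s)\in L_v$ then $r_vH(s')$ is a value of $H$ on the segment $[s,s']$.

Put $p_v=r_v(b_0,1)$. For $\gamma\in\Omega L'$, let $\tilde\gamma$ be its lift starting at $(b_0,1)$, and let
\[V(\gamma)=\{v:r_v\tilde\gamma\text{ leaves }B(p_v,\varepsilon)\}.\]
This set is finite. To see this, cut $\gamma$ into finitely many parts of diameter less than $\varepsilon/3$. The corresponding parts of $r_v\tilde\gamma$ also have diameter less than $\varepsilon/3$. The division points span a finite subtree of $\mathbb T$, so for all but finitely many $v$ they lie over at most two components of $\mathbb T\setminus\{v\}$. Then $r_v$ takes at most two values at the division points. One of these is $p_v$ and the other is within $\varepsilon/3$ of it, so $v\notin V(\gamma)$.

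\emph{An invariant.} Given $v$, let $i$ be least with $B(p_v,\varepsilon)\subseteq O_i$. For a path $\alpha$ in $L$ put
\[h_v(\alpha)=u_i(\alpha(0))^{-1}\,h(\alpha)\,u_i(\alpha(1)).\]
This is multiplicative, homotopy invariant, and trivial on paths in $B(p_v,\varepsilon)$. A loop on which it is trivial is null-homotopic in $L$.

Let $\mathbf G$ be the free product of copies $G_v$ of $G$, $v\in\Pi$. For finite $V$ and a path $\alpha$ in $\widetilde L$, define $\kappa_V(\alpha)\in\mathbf G$ as follows. Cut $\alpha$ into parts each meeting at most one $L_v$ with $v\in V$. A part $\alpha'$ that meets such an $L_v$ contributes $h_v(r_v\alpha')\in G_v$, and the other parts contribute $1$. Multiply the contributions in order.

Since $r_v$ is constant on paths missing $L_v$, the result does not depend on the subdivision. Subdividing squares shows that it is homotopy invariant. For $\gamma\in\Omega L'$, the element $\kappa(\gamma)=\kappa_V(\tilde\gamma)$ is the same for all finite $V\supseteq V(\gamma)$. So it depends only on the homotopy class of $\gamma$.

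The map $\kappa$ has a Borel lift to words over $\Pi\times\Cantor$. Indeed, the condition $\tilde\gamma(t)\in L_v$ is Borel in $(\gamma,v,t)$, so the compact set $\tilde\gamma^{-1}(L_v)$ is a Borel function of $(\gamma,v)$. When this set is nonempty, $r_v\tilde\gamma$ agrees with $\gamma$ on it, is constant on the complementary intervals, and starts at $p_v$. So $r_v\tilde\gamma$ and $p_v$ are Borel functions of $(\gamma,v)$ too. Now enumerate $V(\gamma)$ by the Lusin--Novikov theorem, and use the first suitable subdivision into equal parts.

\begin{claim}\label{injective}
Let $V$ be finite, and let $\lambda$ be a free loop in $\widetilde L$ such that $r_v\lambda$ stays in $B(p_v,\varepsilon)$ for all $v\notin V$. If $\kappa_V(\lambda)=1$, then the projection of $\lambda$ is null-homotopic in $L'$.
\end{claim}
\begin{proof}
We use induction on the number of $v\in V$ such that $\lambda$ meets $L_v$. Suppose there are at least two. Choose an edge point separating two of them, and base $\lambda$ at the point over it. Let $V_1$ consist of the members of $V$ in the complementary component containing the first of the two, and let $V_2=V\setminus V_1$. Only finitely many excursions from the new basepoint reach a copy indexed by $V$. So $\lambda$ is a finite product of loops that alternately avoid the copies indexed by $V_1$ and by $V_2$. By the normal form theorem for free products, $\kappa_V$ is trivial on one factor, and the induction hypothesis applies to that factor. Delete it, merge its neighbors, and repeat.

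Now suppose $\lambda$ meets at most one $L_v$ with $v\in V$. View $\lambda$ as a map on the unit circle. Let $Q$ be the convex hull of $\lambda^{-1}(L_v)$, or $Q=\emptyset$ if there is no such $v$. Call a chord \emph{admissible} if it misses the interior of $Q$ and $\lambda$ has the same value at its two ends. The sides of $Q$ are admissible, by the definition of $r_v$. Extend them to a maximal family of pairwise noncrossing admissible chords. By maximality, the union of these chords and the circle is closed, and $\lambda$ extends continuously to it by being constant on chords.

Consider the complementary regions in the disk, which are convex. The boundary loop of the interior of $Q$ is $r_v\lambda$. It is null-homotopic in $L$, since $\kappa_V(\lambda)=1$. On the boundary of any other region, maximality implies that $\lambda$ has connected fibers. Its image is therefore a point, or a simple closed curve meeting $L_v$ at most once. Such a curve lies in some $L_{v'}$ with $v'\notin V$. So it lies in a chart, and the boundary loop is null-homotopic in $L$.

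If a boundary loop has diameter at least $\eta$ in $L'$, then the closure of its region contains three points of the circle whose values are pairwise at least $\eta/2$ apart. By uniform continuity, the area of the region is bounded below in terms of $\eta$. So the diameters of the boundary loops tend to $0$. By the last assertion of Theorem \ref{realization}, we can fill the regions by null-homotopies whose diameters tend to $0$. Together they give a continuous map of the disk into $L'$.
\end{proof}

\emph{The reductions.} Suppose $[q\gamma]=[q\gamma']$ in $\Pi$ and $\kappa(\gamma)=\kappa(\gamma')$. Then $\tilde\gamma$ and $\tilde\gamma'$ have the same endpoint, and Claim \ref{injective} applies to $\tilde\gamma(\tilde\gamma')^{-1}$ with $V=V(\gamma)\cup V(\gamma')$. So $([q\gamma],\kappa(\gamma))$ is a complete invariant for $\sim_{L'}$. For a loop $\gamma$ in $L$ we have $\kappa(\gamma)=h(\gamma)\in G_1$. Hence $F(E)\le_B{\sim_L}\le_B{\sim_{L'}}$.

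For the other direction, choose a Borel map $v\mapsto d_v$ from $\Pi$ to $\Cantor$ with pairwise $E$-inequivalent values. We regard points of $\Cantor$ as generators of $G$. Define a homomorphism $\theta:\mathbf G\to G$ by sending the generator $c$ of $G_v$ to $d_vc^3d_v^{-1}$.

Let $K$ be the normal subgroup of $G$ generated by the cubes of the generators. The positive words containing no cube of a letter form a Schreier transversal for $K$. The resulting free basis of $K$ consists of the elements $gc^3g^{-1}$, where $g$ is such a word not ending in $c$. So $\theta$ sends distinct free generators of $\mathbf G$ to distinct members of this basis, and is injective. The $d_v$ lie in distinct cosets of $K$. Therefore
\[\gamma\mapsto\theta(\kappa(\gamma))\,d_{[q\gamma]}\]
is a complete invariant with values in $G$. It has a Borel lift, which reduces $\sim_{L'}$ to $F(E)$.
\end{proof}

\section{Examples}

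We first complete the proof of (B). Let $\mathrm{id}_{\omega_1}$ be the analytic relation that identifies two countable linear orders when they are isomorphic or both ill-founded. We transfer it to $\Cantor$ by a Borel isomorphism.

\begin{corollary}
$F(\mathrm{id}_{\omega_1})$ is realized neither by a $G_\delta$ subset of $\R^3$ nor by a locally path-connected Polish space. Thus $4$ is the least $n$ such that every $F(E)$ is realized by a compact subset of $\R^n$.
\end{corollary}
\begin{proof}
The relation $\mathrm{id}_{\omega_1}$ has $\aleph_1$ classes and is thin by the boundedness theorem. By Lemma \ref{thin} the same holds for $F(\mathrm{id}_{\omega_1})$. Apply Theorems \ref{dichotomy}, \ref{realization} and \ref{peano}.
\end{proof}

Local connectedness, however, puts no upper bound on complexity.

\begin{corollary}
Each of $E_0$, $E_\infty$, $E_1$ and the universal analytic equivalence relation is realized by a Peano continuum in $\R^4$. So is $F(E)$ for every Borel $E$.
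\end{corollary}
\begin{proof}
Each of the four relations $E$ has perfectly many classes, and is bireducible with $F(E)$ by \cite[Section 5]{wu}. Every Borel $E$ satisfies condition (iii) of Theorem \ref{peano} by Silver's theorem.
\end{proof}

Theorem \ref{realization} also realizes coset relations directly, with no need to compare $E$ with $F(E)$.

\begin{corollary}
If $N$ is an analytic normal subgroup of a Polish group $H$, then $H/N$ is Borel isomorphic to the fundamental group of a compact subset of $\R^4$. In particular such a set realizes equality modulo any given analytic ideal on $\omega$, and every Polish group is abstractly isomorphic to the fundamental group of such a set.\qed
\end{corollary}

We have not determined exactly which relations occur in $\R^3$. For compact sets, a positive answer to the following question would strengthen Theorem \ref{dichotomy}.

\begin{question}
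Is $\sim_L$ Borel for every compact path-connected $L\subseteq\R^3$?
\end{question}

\end{document}
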